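\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}

\title{The cone conjecture for Weierstrass Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\Q{\text{\bf Q}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\arrow{\rightarrow}
\def\curlyo{\mathcal{O}}
\def\Pic{\text{Pic}}
\def\Aut{\text{Aut}}
\def\PsAut{\text{PsAut}}
\def\MW{\text{MW}}
\def\dv{\operatorname{div}}
\newcommand{\Nef}[1]{\overline{A(#1)}}
\newcommand{\Mov}[1]{\overline{M(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

This paper proves both parts of the Morrison--Kawamata cone conjecture for a standard class of Calabi--Yau varieties of arbitrary dimension. Prendergast-Smith \cite{PS} proved a weak form of the conjecture for terminal Gorenstein 3-folds with semiample anticanonical bundle of positive Iitaka dimension. His key observation was that every flop respects the anticanonical fibration. Flops of a fibred Calabi--Yau variety need not respect the fibration, so the relative form of the conjecture is no longer enough. We use the symmetry of the fibres instead.

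The varieties we consider are the following. Let $S$ be a smooth rationally connected projective variety of positive dimension. Choose sections $a \in H^0(S,-4K_S)$ and $b \in H^0(S,-6K_S)$ with $4a^3+27b^2 \neq 0$. The equation
\begin{align*}
y^2 = x^3+ax+b
\end{align*}
defines a hypersurface $X$ in a $\P^2$-bundle over $S$. It has trivial canonical bundle, and $H^i(X,\curlyo_X)=0$ for $0<i<\dim X$. If $X$ has canonical singularities, we call it a {\it Weierstrass Calabi--Yau variety}. The rational sections of $f: X \arrow S$ form the {\it Mordell--Weil group} $\MW(f)$.

\begin{theorem} \label{theorem-main}
Let $f: X \arrow S$ be a $\Q$-factorial Weierstrass Calabi--Yau variety, of any dimension. Assume that at least one of the following holds:

(1) $-K_S$ is nef;

(2) $-K_S$ has Iitaka dimension at least $2$;

(3) $a$ and $b$ do not vanish along a common divisor;

(4) $\MW(f)$ is finite.

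\noindent Then $\Aut(X)$ acts on the effective nef cone of $X$, and $\PsAut(X)$ on the effective movable cone, with rational polyhedral fundamental domain. Moreover $X$ has finitely many small $\Q$-factorial modifications up to isomorphism, and the same conclusions hold for each of them.
\end{theorem}

For smooth $X$ the theorem says in particular that there are finitely many minimal models of $X$ up to isomorphism, including those with no morphism to $S$.

The main input is Xu's recent proof of the conjecture for rationally connected pairs \cite{Xu}. That theorem, and hence ours, relies on the existence of good minimal models, established in the recent preprints \cite{OpenAI,HJL}. These results are stated in Section \ref{section-conj}. What is new here is the passage from them to $X$, which is not uniruled.

In Section \ref{section-quotients} we prove the conjecture for the part of the effective cone fixed by a finite group with rationally connected quotient. For the inversion $y \mapsto -y$, the remaining divisor classes come from the Mordell--Weil group. In Section \ref{section-mw} we show that $\Q$-factoriality forces this group to be finite unless $S$ fibres over $\P^1$ in a special way. In Section \ref{section-mainproof} we compute the effective cone in that case and finish the proof.

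Section \ref{section-reducible} extends the result to certain fibrations with reducible fibres and to double covers. I have not proved the conjecture for all elliptic Calabi--Yau varieties, and that section also explains what is missing.

\section{The cone conjecture} \label{section-conj}

We work over $\C$. For a normal projective variety $X$, let $N^1(X)$ be the real vector space of $\R$-Cartier divisors modulo numerical equivalence. It contains the nef cone $\Nef{X}$, the closed movable cone $\Mov{X}$, the big cone $B(X)$, and the cone $B^e(X)$ generated by effective Cartier divisors. We write $\Nef{X}^e$ and $\Mov{X}^e$ for the intersections of the first two cones with $B^e(X)$. A cone is {\it rational polyhedral} if it is spanned by finitely many classes of Cartier divisors.

A {\it pseudo-automorphism} of $X$ is a birational self-map which is an isomorphism in codimension 1. For $\Q$-factorial $X$, a {\it small $\Q$-factorial modification} (SQM) is a birational map to another $\Q$-factorial projective variety which is an isomorphism in codimension 1.

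A {\it klt Calabi--Yau pair} will mean a projective $\Q$-factorial klt pair $(X,\Delta)$, with $\Delta$ an effective $\Q$-divisor, such that $K_X+\Delta \equiv 0$. In this case $K_X+\Delta \sim_\Q 0$, for instance by Theorem \ref{theorem-gmm} below. The automorphisms and pseudo-automorphisms preserving $\Delta$ form groups $\Aut(X,\Delta)$ and $\PsAut(X,\Delta)$.

\begin{conjecture}[Morrison, Kawamata, Totaro] \label{conj}
Let $(X,\Delta)$ be a klt Calabi--Yau pair.

(1) There is a rational polyhedral cone $\Pi$ with $\Aut(X,\Delta) \cdot \Pi = \Nef{X}^e$, such that $\Pi$ and $g_*\Pi$ have disjoint interiors whenever $g_* \neq 1$.

(2) The same holds for the action of $\PsAut(X,\Delta)$ on $\Mov{X}^e$.
\end{conjecture}

We use the following four results.

\begin{theorem}[{\cite{OpenAI}, \cite[Theorem 1.1]{HJL}}] \label{theorem-gmm}
A projective log canonical pair with pseudo-effective log canonical divisor has a good minimal model.
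\end{theorem}

The theorems of Xu and of Gachet--Lin--Stenger--Wang were proved with Theorem \ref{theorem-gmm} as a hypothesis.

\begin{theorem}[{Totaro \cite{Totaro}, Xu \cite[Theorem 1.3]{Xu}}] \label{theorem-xu}
Conjecture \ref{conj} holds if $X$ is a surface, or if $X$ is rationally connected.
\end{theorem}

\begin{theorem}[Gachet--Lin--Stenger--Wang \cite{GLSW}] \label{theorem-glsw}
For a klt Calabi--Yau pair $(X,\Delta)$ the following are equivalent:

(1) $\PsAut(X,\Delta)$ acts on $B^e(X)$ with rational polyhedral fundamental domain;

(2) Conjecture \ref{conj} (2) holds for $(X,\Delta)$;

(3) $(X,\Delta)$ has finitely many SQMs up to isomorphism of pairs, and each satisfies Conjecture \ref{conj} (1).
\end{theorem}

\begin{theorem}[{Looijenga \cite[Section 4]{Looijenga}}] \label{theorem-looijenga}
Let $C$ be an open convex cone containing no line, and $\Gamma$ a group of linear transformations preserving $C$ and a lattice. Let $C_+$ be the convex hull of the rational points of $\overline{C}$. Suppose that $C \subset \Gamma \cdot \Pi$ for a rational polyhedral cone $\Pi \subset C_+$. Then $\Gamma \cdot \Pi = C_+$, and $\Gamma$ acts on $C_+$ with rational polyhedral fundamental domain.
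\end{theorem}

It is convenient to combine them as follows.

\begin{corollary} \label{corollary-criterion}
Let $(X,\Delta)$ be a klt Calabi--Yau pair.

(1) Suppose $B(X) \subset \PsAut(X,\Delta) \cdot \Pi$ for some rational polyhedral cone $\Pi \subset B^e(X)$. Then $(X,\Delta)$ has finitely many SQMs up to isomorphism, and Conjecture \ref{conj} holds for each of them.

(2) Suppose $X$ is a surface or is rationally connected, and let $\Gamma \subset \PsAut(X,\Delta)$ have finite index. Then $B^e(X) = \Gamma \cdot \Pi$ for some rational polyhedral cone $\Pi$.
\end{corollary}
{\bf Proof:} For (1), take $C=B(X)$ in Theorem \ref{theorem-looijenga}. Since $\Pi \subset B^e(X) \subset C_+$, we get $B^e(X)=C_+$, and this cone has a rational polyhedral fundamental domain. That property is unchanged by passing to an SQM, so Theorem \ref{theorem-glsw} gives the result.

For (2), Theorems \ref{theorem-xu} and \ref{theorem-glsw} give such a cone for the full group. Take the convex hull of its translates by a set of coset representatives for $\Gamma$. \quad QED

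\medskip
We end this section with the history of the problem. The conjecture is due to Morrison \cite{Morrison}, Kawamata \cite{Kawamata} and Totaro \cite{Totaro}. Apart from Theorem \ref{theorem-xu}, it is known for abelian varieties and hyperk\"ahler manifolds, and in various examples; see the introduction of \cite{Xu} for references. For elliptic fibrations, the relative cones were treated by Kawamata \cite{Kawamata} in dimension 3 and by Filipazzi--Hacon--Svaldi \cite{FHS} in general. These results concern the models which map to the given base.

Our method has two precedents. Totaro deduced the conjecture for certain rational surfaces from the conjecture for a finite Calabi--Yau cover, following Oguiso--Sakurai \cite{OS}. In Section \ref{section-quotients} we go in the opposite direction. The argument of Section \ref{section-mainproof} is an analogue for effective cones of the description of nef cones of fibre products by Grassi--Morrison \cite{GM} and Gachet--Lin--Wang \cite{GLW}.

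\section{Rationally connected quotients} \label{section-quotients}

For a finite group $G$ of birational self-maps of $X$, we say that $X/G$ is rationally connected if $\C(X)^G$ is the function field of a smooth rationally connected projective variety.

\begin{theorem} \label{theorem-quotient}
Let $(X,\Delta)$ be a klt Calabi--Yau pair, and $G \subset \PsAut(X,\Delta)$ a finite subgroup such that $X/G$ is rationally connected. Then there is a rational polyhedral cone $\Pi \subset B^e(X)$ such that $\PsAut(X,\Delta) \cdot \Pi$ contains every $G$-invariant class in $B^e(X)$.

In particular, if $G$ acts trivially on $N^1(X)$, then $(X,\Delta)$ has finitely many SQMs up to isomorphism, and Conjecture \ref{conj} holds for each of them.
\end{theorem}
{\bf Proof:} The first step is to construct a good model of the quotient. Let $A$ be an effective very ample divisor on $X$, and put $D = \sum_{g \in G} g_*A$. For small rational $\epsilon>0$ the pair $(X,\Delta+\epsilon D)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $\epsilon D$. By \cite{BCHM} the ring $\bigoplus_m H^0(X,mD)$ is finitely generated, and its Proj is a birational contraction $X'$ of $X$.

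The system $|D|$ contains the sum of $|A|$ and a system without fixed components. It therefore defines an embedding outside a set of codimension at least 2, and so $X \dashrightarrow X'$ contracts no divisor. Since $D$ is $G$-invariant, $G$ acts on $X'$ by automorphisms. Let $\Delta'$ be the transform of $\Delta$. The pair $(X',\Delta')$ is crepant to $(X,\Delta)$, because $K_X+\Delta \sim_\Q 0$, so it is klt.

By the ramification formula, $K_{X'}+\Delta'$ is the pullback of the log canonical divisor of a pair on $X'/G$. The boundary of this pair is effective and its support contains the branch divisor. The pair is klt by \cite[Proposition 5.20]{KM}. Let $(Y,\Delta_Y)$ be a small $\Q$-factorialisation of it \cite[Corollary 1.4.3]{BCHM}. This is a rationally connected klt Calabi--Yau pair.

Let $\pi: X'' \arrow Y$ be the normalisation of $Y$ in $\C(X)$. The birational morphism $X'' \arrow X'$ is small, so we can identify Weil divisors on $X''$ and on $X$. On $Y$, numerical and $\Q$-linear equivalence agree. Hence pullback defines a rational linear map
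\begin{align*}
\pi^*: N^1(Y) \arrow N^1(X)
\end{align*}
which takes effective classes to effective classes. By averaging, any $G$-invariant class in $B^e(X)$ is represented by a $G$-invariant effective $\R$-divisor. It therefore lies in $\pi^* B^e(Y)$.

Next we lift pseudo-automorphisms from $Y$ to $X$. Let $V$ be the complement of $\operatorname{Supp} \Delta_Y$ in the smooth locus of $Y$. By purity of the branch locus, $\pi$ is \'etale over $V$. An element of $\PsAut(Y,\Delta_Y)$ restricts to an isomorphism between two open subsets of $V$ whose complements in $V$ have codimension at least 2. These subsets have the same fundamental group as $V$. So $\PsAut(Y,\Delta_Y)$ permutes the isomorphism classes of connected \'etale covers of $V$ of degree $|G|$.

There are finitely many such classes, because $\pi_1(V)$ is finitely generated. The stabiliser $\Gamma$ of the class of $\pi$ therefore has finite index, and each $\gamma \in \Gamma$ lifts to a birational self-map $\tilde{\gamma}$ of $X''$. The prime divisors of $X''$ correspond to the valuations of $\C(X)$ extending those of the prime divisors of $Y$. Since $\gamma$ permutes the latter, $\tilde{\gamma}$ permutes the former, so it is a pseudo-automorphism of $X$. It preserves $\Delta$, which is determined by $\Delta_Y$ and the ramification indices. By construction $\tilde{\gamma}_* \pi^* = \pi^* \gamma_*$.

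By Corollary \ref{corollary-criterion} (2) there is a rational polyhedral cone $\Pi_Y$ with $\Gamma \cdot \Pi_Y = B^e(Y)$. Then $\Pi = \pi^* \Pi_Y$ has the required property. The last statement follows from Corollary \ref{corollary-criterion} (1). \quad QED

\section{The Mordell--Weil group} \label{section-mw}

In this section and the next, $f: X \arrow S$ is a $\Q$-factorial Weierstrass Calabi--Yau variety. Put $L=-K_S$, and let $O \subset X$ be the zero section. The morphism $f$ is flat with integral fibres, so every divisor on $X$ which does not dominate $S$ is a pullback from $S$.

Two simple facts will be used repeatedly. First, $L$ is not numerically trivial, because $S$ is smooth and rationally connected. So the discriminant
\begin{align*}
\mathcal{D} = \dv (4a^3+27b^2) \in |12L|
\end{align*}
is a nonzero effective divisor. Second, the equation of $X$ is {\it minimal}: there is no prime divisor along which $a$ vanishes to order at least 4 and $b$ to order at least 6. Otherwise the singularities of $X$ in codimension 2 would not all be Du Val.

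The smooth locus $X^0$ of the morphism $f$ is a group scheme over $S$. It is isomorphic to $\Pic^0_{X/S}$ and acts on $X$ by translations \cite[Chapter II]{DR}. We write $\MW_0(f) \subset \MW(f)$ for the group of regular sections $S \arrow X^0$. The image of such a section is a Cartier divisor on $X$.

\begin{lemma} \label{lemma-index}
The subgroup $\MW_0(f)$ has finite index in $\MW(f)$. Every divisor on $X$ has a positive multiple which is linearly equivalent to $f^*P+Q$, where $P$ is a divisor on $S$ and $Q$ is an integral combination of images of sections in $\MW_0(f)$.
\end{lemma}
{\bf Proof:} Suppose the generic fibre were the base change of an elliptic curve over $\C$. Then $a=a_0w^4$ and $b=b_0w^6$ for constants $a_0,b_0$ and a rational section $w$ of $L$. This section would have no poles, and by minimality it would have no zeros. That is impossible since $L \not\equiv 0$. So $\MW(f)$ is finitely generated, by the Lang--N\'eron theorem.

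Let $\sigma$ be a rational section, and $\overline{\sigma}$ the closure of its image. Since $X$ is $\Q$-factorial, some positive multiple $m(\overline{\sigma}-O)$ is Cartier. By flatness it has degree 0 on every fibre. It therefore defines a section of $\Pic^0_{X/S}=X^0$, which agrees generically with $m\sigma$. This proves the first statement.

Now let $D$ be a divisor of degree $d$ on the generic fibre. Its restriction to that fibre is linearly equivalent to $(d-1)[0]+[\sigma]$ for some $\sigma \in \MW(f)$. Choose $m>0$ with $m\sigma \in \MW_0(f)$. Then $mD-(md-1)O-\overline{m\sigma}$ is linearly equivalent to a divisor which does not dominate $S$, hence to a pullback. \quad QED

\medskip
A section in $\MW_0(f)$ avoids the singular points of all fibres. Those points are defined by two equations, and this severely restricts $S$.

\begin{proposition} \label{proposition-pencil}
Let $\sigma$ be a nonzero element of $\MW_0(f)$. Put $Z_\sigma=\sigma^*O$ and $H_\sigma = L+Z_\sigma$. Then there is a morphism $g: S \arrow \P^1$ with connected fibres such that $12H_\sigma$ is the pullback of an ample line bundle. The divisors $Z_\sigma$ and $\mathcal{D}$ are supported in fibres of $g$, and $L$ is linearly equivalent to an integral divisor supported in fibres of $g$.
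\end{proposition}
{\bf Proof:} Let $\zeta$ be the section of $\curlyo_X(O)$ vanishing on $O$. We can regard $x$ and $y$ as sections of $2(O+f^*L)$ and $3(O+f^*L)$ which vanish nowhere on $O$. They then satisfy $y^2=x^3+ax\zeta^4+b\zeta^6$. The singular points of the fibres of $f$ are the common zeros of $y$ and $3x^2+a\zeta^4$.

Pulling back $\zeta$, $x$ and $y$ by $\sigma$ gives sections
\begin{align*}
z \in H^0(S,Z_\sigma), \qquad \xi \in H^0(S,2H_\sigma), \qquad \eta \in H^0(S,3H_\sigma).
\end{align*}
Put $\theta = 3\xi^2+az^4 \in H^0(S,4H_\sigma)$. Since $\sigma$ takes values in $X^0$, the sections $\eta$ and $\theta$ have no common zero. So $(\eta^4:\theta^3)$ is a morphism $S \arrow \P^1$ which pulls $\curlyo(1)$ back to $12H_\sigma$. This morphism is nonconstant, because $12H_\sigma \sim \mathcal{D}+12Z_\sigma$ and the right-hand side is effective and nonzero. Let $g$ be its Stein factorisation. The target of $g$ is $\P^1$ since $S$ is rationally connected.

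An effective divisor which is linearly equivalent to a multiple of $H_\sigma$ is numerically trivial on a general fibre of $g$, so it is supported in fibres. This applies to $\mathcal{D}+12Z_\sigma$, to $\dv \eta$ and to $\dv \theta$. Finally $L \sim \dv \theta - \dv \eta - Z_\sigma$. \quad QED

\medskip
Call a divisor on $S$ {\it fibral} if it is a rational linear combination of full fibres of $g$. By Zariski's lemma, applied on a general complete intersection surface, a divisor which is supported in fibres and nef over $\P^1$ is fibral.

\begin{corollary} \label{corollary-dichotomy}
Under the hypotheses of Theorem \ref{theorem-main}, either $\MW(f)$ is finite or $L$ is nef.
\end{corollary}
{\bf Proof:} Suppose $\MW(f)$ is infinite. By Lemma \ref{lemma-index} we can apply Proposition \ref{proposition-pencil} to some section $\sigma$. Since $Z_\sigma$ is effective, we get $\kappa(L) \leq \kappa(H_\sigma)=1$. So hypothesis (2) does not hold, and it remains to show that (3) implies (1).

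Under hypothesis (3) both $a$ and $b$ are nonzero. The divisors
\begin{align*}
3\dv a+12Z_\sigma \qquad \text{and} \qquad 2 \dv b+12Z_\sigma
\end{align*}
lie in $|12H_\sigma|$, so they are fibral. Hence so is their coefficientwise minimum, which by (3) equals $12Z_\sigma$. Therefore $L=H_\sigma-Z_\sigma$ is numerically a multiple of a fibre. The multiple is positive since $12L \sim \mathcal{D}$. \quad QED

\section{Proof of Theorem \ref{theorem-main}} \label{section-mainproof}

Suppose first that $\MW(f)$ is finite. Then $N^1(X)$ is spanned by $O$ and $f^*N^1(S)$, so the inversion $\iota: y \mapsto -y$ acts trivially on it. The quotient $X/\iota$ is birational to $S \times \P^1$, hence rationally connected. The result follows from Theorem \ref{theorem-quotient}. If $\dim S=1$, the result is Totaro's theorem for surfaces. By Corollary \ref{corollary-dichotomy} we are left with the following situation.

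\medskip
\noindent {\bf Assumption 1:} {\it $S$ has dimension at least 2, the divisor $L=-K_S$ is nef, and $\MW(f)$ is infinite.}

\medskip
We will construct an elliptic surface $T$ and a morphism $h: X \arrow T$, and show that every big class on $X$ is a sum of effective classes from $S$ and $T$. Some care is needed because $g$ may have multiple fibres.

Let $g$ be given by Proposition \ref{proposition-pencil}, and let $F$ be a general fibre. Since $L$ is nef, it is linearly equivalent to an integral fibral divisor. So $L$ is numerically a positive multiple of $F$, and $g$ does not depend on the choice of $\sigma$. For every nonzero $\sigma \in \MW_0(f)$, the divisor $Z_\sigma$ is supported in fibres and is numerically a multiple of $F$. It is therefore fibral.

For $t \in \P^1$, let $m_t$ be the greatest common divisor of the multiplicities of the components of $g^*(t)$. The variety $S$ is simply connected, and $\pi_1(S)$ surjects onto the orbifold fundamental group of $\P^1$ with multiplicities $m_t$. Hence at most two of the $m_t$ exceed 1, and they are coprime. Choose the coordinate $t$ so that $m_t=1$ for $t \neq 0,\infty$, and write
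\begin{align*}
g^*(0)=m_0G_0, \qquad g^*(\infty)=m_\infty G_\infty.
\end{align*}
Integral fibral divisors modulo linear equivalence then form an infinite cyclic group. It has a generator $G$ with
\begin{align*}
G_0 \sim m_\infty G, \qquad G_\infty \sim m_0 G, \qquad F \sim m_0m_\infty G.
\end{align*}
Every member of $|kG|$ is fibral, so
\begin{align*}
R := \bigoplus_{k} H^0(S,kG) = \C[s_0,s_\infty],
\end{align*}
where $s_0$ and $s_\infty$ are equations of $G_0$ and $G_\infty$, of degrees $m_\infty$ and $m_0$. Write $L \sim \ell G$, with $\ell>0$.

\begin{lemma} \label{lemma-degree}
We have $\ell < m_0+m_\infty$.
\end{lemma}
{\bf Proof:} The canonical bundle formula \cite{Ambro} gives $K_S \sim_\Q g^*(K_{\P^1}+B+M)$. Here $\deg M \geq 0$, and the coefficient of $B$ at $t$ is $1-\operatorname{lct}(S,g^*(t))$, which is at least $1-1/m_t$. Taking degrees gives
\begin{align*}
-\frac{\ell}{m_0m_\infty} \geq -\frac{1}{m_0}-\frac{1}{m_\infty},
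\end{align*}
that is, $\ell \leq m_0+m_\infty$.

If equality holds, then $K_S \sim -G_0-G_\infty$, so $g_*\curlyo_S(K_S)=\curlyo_{\P^1}(-2)$. The Leray spectral sequence then gives $H^1(S,K_S) \neq 0$. But this group is dual to $H^{\dim S-1}(S,\curlyo_S)$, which vanishes because $S$ is rationally connected of dimension at least 2. \quad QED

\medskip
Now we construct $T$. Let $U=\operatorname{Spec} R \setminus \{0\}$, with the $\C^*$-action given by the grading. The sections $a$ and $b$ are homogeneous elements of $R$, of degrees $4\ell$ and $6\ell$. So the equation $y^2=x^3+ax+b$ defines a family of plane cubics $e: W \arrow U$. The action lifts to $W$, giving $x$ and $y$ the weights $2\ell$ and $3\ell$. Define $T=W/\C^*$. This is an elliptic surface over $U/\C^*=\P^1$, with a section and with irreducible fibres.

Let $\hat{S} \arrow S$ be the $\C^*$-bundle associated to $G$. The sections $s_0$ and $s_\infty$ define an equivariant surjective morphism $\hat{S} \arrow U$, and
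\begin{align*}
X \times_S \hat{S} = W \times_U \hat{S}.
\end{align*}
Passing to quotients gives a surjective morphism $h: X \arrow T$. The generic fibre of $f$ is the base change of that of $T \arrow \P^1$. In particular the Mordell--Weil group of $T$ is a subgroup of $\MW(f)$.

\begin{lemma} \label{lemma-T}
There is a group $\Gamma_T$ of translations of $T$, contained in $\MW_0(f)$, and a rational polyhedral cone $\Pi_T$ with $\Gamma_T \cdot \Pi_T = B^e(T)$.
\end{lemma}
{\bf Proof:} Over $\P^1 \setminus \{\infty\}$, the surface $T$ is the quotient by $\mu_{m_0}$ of the restriction of $W$ to the line $s_\infty=1$. This restriction is a minimal Weierstrass surface. Indeed, if $a$ and $b$ vanished to orders at least 4 and 6 at a point of the line, they would do so along a component of the corresponding fibre of $g$. So the restriction has Du Val singularities. The same holds for the line $s_0=1$.

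It follows that $(T,\Delta_0)$ is klt, where $\Delta_0$ is the branch divisor of these two quotient maps, with its standard coefficients. The divisor $\Delta_0$ is supported over $0$ and $\infty$. The surface $T$ is $\Q$-factorial, and it is projective because its zero section is relatively ample.

The form $(m_\infty s_0\, ds_\infty - m_0 s_\infty\, ds_0) \wedge dx/y$ is annihilated by contraction with the vector field generating the action. It has weight $m_0+m_\infty-\ell$, and it generates the canonical sheaf on each of the two restrictions above. Hence
\begin{align*}
K_T+\Delta_0 \equiv \frac{\ell-m_0-m_\infty}{m_0m_\infty}\, \Phi,
\end{align*}
where $\Phi$ is a general fibre of $T \arrow \P^1$. The coefficient is negative by Lemma \ref{lemma-degree}. So by adding at least three general fibres to $\Delta_0$, with small positive coefficients, we obtain a klt Calabi--Yau pair $(T,\Delta_T)$.

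A subgroup of finite index in $\Aut(T,\Delta_T)$ preserves each component of $\Delta_T$. It therefore preserves the fibration and acts trivially on $\P^1$. A further subgroup of finite index acts on the generic fibre by translations. By Lemma \ref{lemma-index}, the translations which lie in $\MW_0(f)$ still form a subgroup $\Gamma_T$ of finite index. Now apply Corollary \ref{corollary-criterion} (2). \quad QED

\begin{lemma} \label{lemma-S}
There is a group $\Gamma_S \subset \PsAut(S)$ and a rational polyhedral cone $\Pi_S$ with $\Gamma_S \cdot \Pi_S=B^e(S)$, such that each $\phi \in \Gamma_S$ lifts to a pseudo-automorphism $\tilde{\phi}$ of $X$ with $h \circ \tilde{\phi}=h$.
\end{lemma}
{\bf Proof:} Choose a $\Q$-divisor $\Delta_S \equiv L$ consisting of at least three general fibres of $g$, with small positive coefficients. Then $(S,\Delta_S)$ is a rationally connected klt Calabi--Yau pair. Let $\Gamma_S$ be the subgroup of $\PsAut(S,\Delta_S)$ preserving each of these fibres. It has finite index, so $\Pi_S$ exists by Corollary \ref{corollary-criterion} (2).

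An element $\phi \in \Gamma_S$ preserves the pencil $|F|$ and fixes three of its members, so $g \circ \phi=g$. In particular it preserves $G_0$ and $G_\infty$. Represent $L$ by an integral combination of $G_0$ and $G_\infty$. Then $a$ and $b$ become rational functions of $t$, so $\phi$ preserves the triple $(L,a,b)$.

Therefore $\phi$ lifts to a birational self-map $\tilde{\phi}$ of $X$ which fixes $x$ and $y$. This lift is an isomorphism over the open set where $\phi$ is an isomorphism. Since $f$ is flat, $\tilde{\phi}$ is a pseudo-automorphism. It fixes $\C(T)=\C(t,x,y)$, so $h \circ \tilde{\phi}=h$. \quad QED

\begin{proposition} \label{proposition-sum}
We have $B(X) \subset f^*B^e(S)+h^*B^e(T)$.
\end{proposition}
{\bf Proof:} The right-hand side is a convex cone, so it suffices to show that it contains the class of every big integral divisor $D$. After passing to a multiple we may assume that $D$ is effective, and that $D \sim f^*P+Q$ as in Lemma \ref{lemma-index}. The divisor $Q$ has positive degree on the fibres of $f$.

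Let $\sigma$ be a nonzero element of $\MW_0(f)$. Both $Z_\sigma$ and $H_\sigma$ are linearly equivalent to multiples of $G$. So the sections $z,\xi,\eta$ in the proof of Proposition \ref{proposition-pencil} are homogeneous elements of $R$. The formula $(\xi z:\eta:z^3)$ then defines an equivariant section of $e: W \arrow U$. It is regular and takes values in the smooth locus of $e$, because this can be checked after pulling back by the surjection $\hat{S} \arrow U$. It follows that $Q$ is induced by an invariant Cartier divisor $\hat{Q}$ on $W$.

The fibres of $e$ are integral curves of arithmetic genus 1, and $\hat{Q}$ has positive degree on them. So $e_*\curlyo_W(\hat{Q})$ is an equivariant vector bundle on $U$, and its formation commutes with base change. Its sections form a finitely generated reflexive graded module over $R$. Since $R$ is a polynomial ring in two variables, this module is free. Let $\beta_1,\ldots,\beta_r$ be a homogeneous basis, of degrees $k_1,\ldots,k_r$.

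Each $\beta_i$ induces a section of $\curlyo_X(Q+k_if^*G)$. The divisor of $\beta_i$ on $W$ is invariant, so it is the pullback of an effective $\Q$-divisor on $T$. Hence
\begin{align*}
Q+k_if^*G \in h^*B^e(T).
\end{align*}
By base change we have $f_*\curlyo_X(Q)=\bigoplus_i \curlyo_S(-k_iG)$, and so
\begin{align*}
H^0(X,f^*P+Q)=\bigoplus_i H^0(S,P-k_iG).
\end{align*}
The left-hand side is nonzero, so $P-k_iG$ is effective for some $i$. For this $i$ the expression $D \sim f^*(P-k_iG)+(Q+k_if^*G)$ is the required decomposition. \quad QED

\medskip
We can now finish the proof of Theorem \ref{theorem-main}. An element $\tau \in \Gamma_T$ acts on $X$ by an automorphism over $S$, compatibly with $h$. So it acts trivially on $f^*N^1(S)$. For $\phi \in \Gamma_S$, the lift $\tilde{\phi}$ acts trivially on $h^*N^1(T)$. Therefore
\begin{align*}
(\tilde{\phi} \circ \tau)_* (f^*\alpha+h^*\beta) = f^*(\phi_*\alpha)+h^*(\tau_*\beta)
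\end{align*}
for all $\alpha \in N^1(S)$ and $\beta \in N^1(T)$. Put $\Pi=f^*\Pi_S+h^*\Pi_T$, a rational polyhedral cone in $B^e(X)$. By Lemmas \ref{lemma-T} and \ref{lemma-S} its translates cover $f^*B^e(S)+h^*B^e(T)$. By Proposition \ref{proposition-sum} they cover $B(X)$. The theorem follows from Corollary \ref{corollary-criterion} (1). \quad QED

\begin{example}
\textup{Let $S_0$ be the blowup of $\P^3$ in the 8 basepoints of a general net of quadrics, the example discussed in \cite{PS}. It has an elliptic fibration $S_0 \arrow \P^2$ with infinite Mordell--Weil group, and $-K_{S_0}$ is the pullback of $\curlyo(2)$. For $k \geq 0$ put $S=S_0 \times \P^k$. Since $-K_S$ is basepoint-free, general sections $a$ and $b$ define a smooth Calabi--Yau variety $X$ of dimension $k+4$. These sections are pulled back from $\P^2 \times \P^k$, so the translations of $S_0$ lift to pseudo-automorphisms of $X$. They act on $N^1(X)$ through an infinite group, so the movable cone of $X$ is not rational polyhedral. Theorem \ref{theorem-main} proves the cone conjecture for $X$ and for all of its minimal models.}
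\end{example}

\section{Reducible fibres and double covers} \label{section-reducible}

Theorem \ref{theorem-quotient} also applies to some elliptic fibrations which are not in Weierstrass form.

\begin{theorem} \label{theorem-reducible}
Let $X$ be a $\Q$-factorial terminal projective variety with $K_X \equiv 0$. Let $f: X \arrow S$ be an elliptic fibration over a rationally connected base, with a rational section and finite Mordell--Weil group. Suppose that the inversion of the generic fibre preserves each prime divisor of $X$ which does not dominate $S$. Then $X$ has finitely many minimal models up to isomorphism, and each satisfies Conjecture \ref{conj}.
\end{theorem}
{\bf Proof:} Since $X$ is a minimal model, the inversion $\iota$ is a pseudo-automorphism, and the minimal models of $X$ are its SQMs. Since $\MW(f)$ is finite, $N^1(X)$ is spanned by the closure of the zero section and by divisors which do not dominate $S$. So $\iota$ acts trivially on $N^1(X)$. The quotient is birational to $S \times \P^1$, and Theorem \ref{theorem-quotient} applies. \quad QED

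\begin{corollary}
The hypothesis on the inversion in Theorem \ref{theorem-reducible} holds if $f$ is equidimensional and its fibres over codimension-1 points of $S$ have Kodaira types among
\begin{align*}
I_0,\quad I_1,\quad I_2,\quad II,\quad III,\quad I_{2k}^* \ (k \geq 0),\quad III^*,\quad II^*.
\end{align*}
\end{corollary}
{\bf Proof:} By equidimensionality, a prime divisor which does not dominate $S$ lies over a codimension-1 point of $S$. Over the local ring of that point $X$ is the minimal regular model of the generic fibre, because $X$ is smooth in codimension 2 and $K_X \equiv 0$. The inversion acts as $-1$ on the group of geometric components of multiplicity 1. For the listed types this group is killed by 2, so each of these components is fixed. In each case a symmetry of the dual graph which fixes them is the identity. \quad QED

\medskip
The same theorem gives a statement with no fibration at all.

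\begin{corollary}
Let $X$ be a $\Q$-factorial klt projective variety with $K_X \equiv 0$. Suppose $X$ is a finite double cover of a normal rationally connected variety with the same Picard number. Then $X$ has finitely many SQMs up to isomorphism, and each satisfies Conjecture \ref{conj}.
\end{corollary}
{\bf Proof:} Pullback is an isomorphism on $N^1$, so the covering involution acts trivially on $N^1(X)$. Apply Theorem \ref{theorem-quotient}. \quad QED

\medskip
For any elliptic Calabi--Yau minimal model with a rational section over a rationally connected base, Theorem \ref{theorem-quotient} controls the effective classes fixed by the inversion. The remaining classes come from sections of infinite order and from vertical divisors exchanged by the inversion, as in fibres of split type $I_3$. Section \ref{section-mainproof} deals with such classes when they come from an elliptic surface. I have not been able to control them in general. For $\Q$-factorial Weierstrass Calabi--Yau varieties, the only case left open is the one where all four hypotheses of Theorem \ref{theorem-main} fail together.

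\end{document}
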